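\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\RR}{{\mathcal R}}
\newcommand{\ZZ}{{\mathcal Z}}
\newcommand{\JJ}{{\mathcal J}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\wt}{\widetilde}

\begin{document}

\title[Reflectionless systems with arbitrary spectrum]{The topology of reflectionless canonical systems with arbitrary spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
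For every closed set $C\subseteq\R$, the canonical systems that are reflectionless on $C$ and have no spectrum outside $C$ form a space homeomorphic to the join of a circle with a torus, which has one factor for each gap of $C$. Forester and Remling proved this for finite gap sets. When $C$ has positive measure, we also determine the action of $\PSL(2,\R)$ on this space, and we show that the reflectionless Jacobi matrices of any compact set of positive measure form a torus.
\end{abstract}
\maketitle

\section{Introduction}
This paper is about \textit{canonical systems} on the whole line,
\[
\begin{pmatrix} 0&-1\\1&0\end{pmatrix} f'(x)=-zH(x)f(x),\qquad x\in\R ,
\]
where $H$ is measurable and its values are real positive semidefinite $2\times2$ matrices of trace one. Such a system is encoded by the Titchmarsh-Weyl functions $m_\pm$ of its two half lines. These are holomorphic maps from the upper half plane $\C^+$ to $\C^+\cup\R^\infty$, where $\R^\infty=\R\cup\{\infty\}$. Each pair of such maps belongs to exactly one $H$, and the natural topology on the systems is that of locally uniform convergence of $m_\pm$ in the spherical metric \cite[Theorem 5.1, Corollary 5.8]{Rembook}.

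We write $\RR(A)$ for the set of systems that are \textit{reflectionless} on the Borel set $A\subseteq\R$, which means that
\begin{equation}\label{refl}
m_+(t)=-\overline{m_-(t)}\quad\text{for almost every }t\in A .
\end{equation}
The \textit{singular} systems, with $m_+\equiv-m_-\equiv a\in\R^\infty$, always satisfy this condition. They form a circle $\ZZ$, and their spectrum is empty by convention. For a closed set $C\subseteq\R$, put
\[
\RR_0(C)=\{H\in\RR(C):\sigma(H)\subseteq C\},\qquad \RR_1(C)=\RR_0(C)\setminus\ZZ .
\]
The group $\PSL(2,\R)$ acts on both spaces: one applies the same linear fractional transformation to $m_+$ and to $-m_-$ \cite[Theorems 7.2, 7.9]{Rembook}. The components of $\R\setminus C$, bounded or not, will be called \textit{gaps}, and $N\in\{0,1,\ldots,\infty\}$ is their number. We denote Lebesgue measure by $|\cdot|$, the open unit disk by $\D$, and the product of $N$ unit circles by $\T^N$.

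Forester and Remling \cite{FR} determined these spaces when $C$ is a finite union of nondegenerate intervals. They found that
\begin{equation}\label{main}
\RR_1(C)\cong\D\times\T^N,\qquad \RR_0(C)\cong X_N:=(\overline\D\times\T^N)/\!\sim ,
\end{equation}
where $\sim$ collapses $\{\lambda\}\times\T^N$ to a point for each $|\lambda|=1$. Thus $X_N$ is the join of a circle with $\T^N$. They also split off the group action and showed that the orbit space is a torus. There are three separate arguments, according to the number of unbounded gaps, and the one for compact $C$ uses Toda flows.

The usual approach, which goes back at least to Craig \cite{Craig}, describes an operator by the pole of $m_++m_-$ in each gap and by the half line to which this pole belongs. It also produces tori for certain sets with infinitely many gaps. See Sodin and Yuditskii \cite{SY} for Jacobi matrices with homogeneous spectrum, and Bessonov, Luki\'c, and Yuditskii \cite{BLY} for canonical systems on Widom sets that satisfy the Direct Cauchy Theorem. Poltoratski and Remling \cite[Theorem 1.5]{PR} obtain a torus of Jacobi matrices under the sole assumption that the measure of $m_++m_-$ never has a singular part on the spectrum. For another view of the finite gap torus, through automorphic functions, see \cite{RemAut}.

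Without an assumption of this kind, the poles are no longer coordinates. A singular part on $C$ can be divided between the half lines at will, so a whole convex set of operators, possibly of infinite dimension, shares the same pole data. An isolated point of $C$ already causes this, and reflectionless measures with point masses or singular continuous parts exist even on Widom sets \cite{NVY,Yud,Li}. For Jacobi matrices, Remling \cite{Remtop} analyzed fibers of the kind caused by an isolated point and still found a torus. We know that paper only through the account in \cite[Section 5]{FR}, so it may have further overlap with our Section 6.

Our main result, Theorem \ref{T5}, is that \textit{\eqref{main} holds for every closed set $C\subseteq\R$.} There may be infinitely many gaps, isolated points, or singular spectrum, and $C$ may have measure zero. In particular, the number of gaps is a complete topological invariant of $\RR_0(C)$ (Corollary \ref{C5}).

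We obtain this by using different coordinates. Let $x_j$ be the midpoint of the $j$th gap, with $\R^\infty$ viewed as a circle. If $|C|>0$, then
\[
\RR_1(C)\to\C^+\times(\R^\infty)^N,\qquad H\mapsto\bigl(m_+(i),m_+(x_1),m_+(x_2),\ldots\bigr)
\]
turns out to be a homeomorphism (Theorem \ref{T4}). It is visibly equivariant, so for $N\ge1$ we get $\RR_1(C)\cong\PSL(2,\R)\times\T^{N-1}$, with orbit space $\T^{N-1}$ (Corollary \ref{C4}). This description of the action fails for every null set. A variant of the coordinates that uses both half lines gives \eqref{main} in general. The main step in both cases is an inequality for the cross ratio of the four $m$ functions of two systems (Theorem \ref{T3}).

The last section treats Jacobi matrices. For compact sets of positive measure, we remove the assumption on singular parts from the torus theorem of \cite{PR} (Theorem \ref{T6}). We then deduce the conjecture made in \cite{PR} about the dependence of these tori on the spectrum (Corollary \ref{C6}).

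\section{Coordinates for reflectionless canonical systems}
We work with the Schur functions
\[
s_\pm=\frac{m_\pm-i}{m_\pm+i},\qquad s=(s_+,s_-) .
\]
The space of all systems is then the compact space of pairs of holomorphic maps $\C^+\to\overline\D$, and \eqref{refl} reads $s_+=\overline{s_-}$. By the maximum principle, $H\in\ZZ$ if and only if $s_+s_-=1$ at some point of $\C^+$. For $H\notin\ZZ$, the boundary values satisfy $s_+s_-\ne1$ almost everywhere.

For $H\notin\ZZ$, the Weyl matrix is
\[
M=\frac1{m_++m_-}\begin{pmatrix} m_+m_-&\frac12(m_--m_+)\\ \frac12(m_--m_+)&-1\end{pmatrix} .
\]
With $F=\tr M$, we have
\begin{equation}\label{Ms}
F=i\,\frac{1+s_+s_-}{1-s_+s_-},\qquad M_{11}-M_{22}\mp2iM_{12}=(F+i)s_\pm ,
\end{equation}
and these formulae also define $M$ if one of $m_\pm$ is identically $\infty$. The function $M$ has a Herglotz representation
\begin{equation}\label{herg}
M(z)=\Re M(i)+\int_{\R^\infty}k_x(z)\,d\nu(x),\qquad k_x(z)=\frac{1+xz}{x-z},
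\end{equation}
where $k_\infty(z)=z$ and $\nu$ is a finite positive matrix measure. The spectrum $\sigma(H)$ is the support in $\R$ of $\nu$, or equivalently of the measure $\tr\nu$ of $F$; see \cite[Section 3.7]{Rembook}. The next lemma collects standard consequences.

\begin{Lemma}\label{L2}
Let $I\subseteq\R$ be an open interval and $H\notin\ZZ$.

(a) If $\sigma(H)\cap I=\emptyset$, then $s_\pm$ extend holomorphically to a neighborhood of $I$, and $|s_\pm|=1$, $s_+s_-\ne1$ on $I$.

(b) If $H_n\to H$ and $\sigma(H_n)\cap I=\emptyset$, then $\sigma(H)\cap I=\emptyset$, and the Schur functions of $H_n$ converge to those of $H$ locally uniformly on $I$.

(c) If $H_n\to H$ and $H_n\in\RR(A)$, then $H\in\RR(A)$.

In particular, $\RR_0(C)$ is compact.
\end{Lemma}
\begin{proof}
(a) The matrix $M$ is holomorphic near $I$ and real on $I$, so $F+i\neq0$ there, and \eqref{Ms} extends $s_\pm$. On $I$, the product $s_+s_-=(F-i)/(F+i)$ is unimodular and different from $1$. Since $|s_\pm|\le1$, both factors are unimodular.

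(b) For large $n$ we have $H_n\notin\ZZ$, and $M_n\to M$ on $\C^+$. The total masses $\Im F_n(i)$ are bounded, so by \eqref{herg} the $M_n$ are locally uniformly bounded on $\C^+\cup I\cup\C^-$. By Vitali's theorem, they converge locally uniformly there. The limit is real on $I$, so $\nu(I)=0$. The second claim follows from \eqref{Ms}.

(c) By \eqref{Ms}, a system outside $\ZZ$ lies in $\RR(A)$ if and only if $\Re M=0$ almost everywhere on $A$. Fix $v\in\R^2$ and let $f=v^tMv$, $f_n=v^tM_nv$. If $f\not\equiv0$, then the harmonic functions $\arg f_n\in[0,\pi]$ are defined for large $n$ and converge to $\arg f$ on $\C^+$. Their boundary values thus converge weak-$*$, so $\arg f=\pi/2$ almost everywhere on $A$. Hence $\Re f=0$ almost everywhere on $A$ for each $v$.
\end{proof}

Now fix a closed set $C$, with gaps $I_1,I_2,\ldots$. We use the angle $\theta\in(0,\pi)$ given by $t=-\cot\theta$, and the harmonic measure of $\C^+$ at $i$,
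\[
d\omega=\frac{d\theta}{\pi}=\frac{dt}{\pi(1+t^2)} .
\]
The gap $I_j$ corresponds to an interval $(\gamma_j-\ell_j,\gamma_j+\ell_j)\subseteq(0,\pi)$, and we call
\[
x_j=-\cot\gamma_j
\]
its \textit{midpoint}. Our first set of coordinates is
\[
\Lambda(H)=\bigl(s_+(i),s_+(x_1),s_+(x_2),\ldots\bigr)\in\overline\D\times\T^N .
\]

If $|C|=0$, then $s_+$ does not determine $s_-$, so we need coordinates that involve both. Let $p=(p_+,p_-)\in\overline\D^2$ with $p_+p_-\ne1$. Identify the Riemann sphere with the unit sphere in $\C\times\R$ by
\[
\Sigma(\zeta)=\frac{(2\zeta,\,1-|\zeta|^2)}{1+|\zeta|^2} .
\]
The points $\Sigma(p_+)$ and $\Sigma(1/p_-)$ are distinct, and they lie in the closed upper and lower hemisphere, respectively. The unit vector in the direction of $\Sigma(p_+)-\Sigma(1/p_-)$ therefore equals $\Sigma(u)$ for a unique $u=u(p)\in\overline\D$. Note that
\begin{equation}\label{ucircle}
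u(p)=\frac{p_+-\overline{p_-}}{|p_+-\overline{p_-}|}\quad\text{if }|p_+|=|p_-|=1 .
\end{equation}
The map $R_u(\zeta)=(\zeta+u)/(1-\bar u\zeta)$ is a rotation of the sphere with $R_u(0)=u$. Its inverse makes the chord between our two points vertical, so it sends $p_+$ and $1/p_-$ to $w$ and $1/\bar w$, for some $w=w(p)\in\D$. In formulae,
\begin{equation}\label{uw}
p_+=\frac{w+u}{1-\bar uw},\qquad p_-=\frac{\bar w-\bar u}{1+u\bar w} .
\end{equation}
Both $u$ and $w$ depend continuously on $p$. Inserting \eqref{uw} into the inequalities $|p_\pm|\le1$ gives
\begin{equation}\label{lune}
4\,|\Re(u\bar w)|\le(1-|w|^2)(1-|u|^2) .
\end{equation}

Setting $w(\lambda,\bar\lambda)=\lambda$ for $|\lambda|=1$ extends $w$ continuously to $\overline\D^2$. To see this, let $p^{(n)}\to(\lambda,\bar\lambda)$, with $p^{(n)}_+p^{(n)}_-\neq1$, and pass to a subsequence on which $u$ and $w$ have limits $u_0$ and $w_0$. Then $R_{u_0}(w_0)=\lambda=R_{u_0}(1/\bar w_0)$, so $|w_0|=1$. Now \eqref{lune} gives $u_0\bar w_0=-\bar u_0w_0$, and hence
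\[
\lambda=R_{u_0}(w_0)=w_0\,\frac{1+u_0\bar w_0}{1-\bar u_0w_0}=w_0 .
\]

Our second set of coordinates is
\[
\Phi(H)=\bigl(w(s(i)),u(s(x_1)),u(s(x_2)),\ldots\bigr),\qquad H\in\RR_1(C) .
\]
It takes values in $\D\times\T^N$, by Lemma \ref{L2}(a) and \eqref{ucircle}. If $|C|>0$, then $\Lambda$ also maps $\RR_1(C)$ into $\D\times\T^N$. Indeed, $|s_+(i)|=1$ would give $s_+\equiv\lambda$, then $s_-=\bar\lambda$ on a set of positive measure, and thus $H\in\ZZ$. We only use $\Lambda$ when $|C|>0$.

We regard both $\Lambda$ and $\Phi$ as maps $\RR_0(C)\to X_N$, by sending the singular system $s\equiv(\lambda,\bar\lambda)$ to the class $\{\lambda\}\times\T^N$. The formula $(w,(u_j))\mapsto(w,((1-|w|)u_j))$ embeds $X_N$ in $\C\times\C^N$. So $X_N$ is a compact metrizable space, and convergence to a collapsed point just means convergence of the first coordinate. Together with Lemma \ref{L2}(b), this shows that $\Lambda$ and $\Phi$ are continuous on $\RR_0(C)$.

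The next result reduces everything to uniqueness. As in \cite{FR}, we exploit the compactness of $\RR_0(C)$. Say that a set is of \textit{Dirac type} if its complement consists of finitely many bounded open intervals with disjoint closures. For such a set with $n$ gaps, $\RR_1\cong\D\times\T^n$ by \cite[Corollary 3.2(a)]{FR}.

\begin{Proposition}\label{P2}
Let $\Theta=\Phi$, or let $\Theta=\Lambda$ and $|C|>0$. Suppose that $\Theta$ is injective on $\RR_1$, both for $C$ and for all sets of Dirac type. Then $\Theta:\RR_0(C)\to X_N$ is a homeomorphism, and it maps $\RR_1(C)$ onto $\D\times\T^N$.
\end{Proposition}
\begin{proof}
The map is a continuous injection of a compact space, and it takes $\ZZ$ onto the collapsed circle. So we only need to show that its range contains $\D\times\T^N$.

For a set of Dirac type with $n$ gaps, $\Theta(\RR_1)$ is open in $\D\times\T^n$, by invariance of domain. It is also closed there, being the intersection of $\D\times\T^n$ with the compact set $\Theta(\RR_0)$. Hence it is all of $\D\times\T^n$.

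In general, let $C_n\supseteq C$ be the set whose gaps are given by
\[
|\theta-\gamma_j|<\frac{n}{n+1}\,\ell_j,\qquad j\le\min(n,N) .
\]
This set is of Dirac type, and its gaps have the midpoints $x_j$. Given $(w,(u_j))\in\D\times\T^N$, pick $H_n\in\RR_1(C_n)$ with coordinates $w$ and $u_j$, $j\le\min(n,N)$. A subsequence converges to some $H$. The first coordinate is continuous on the space of all systems, so it equals $w$ for $H$, and thus $H\notin\ZZ$. Lemma \ref{L2}(c) gives $H\in\RR(C)$. Every compact subinterval of $I_j$ is disjoint from $C_n$ for large $n$, so Lemma \ref{L2}(b) gives $\sigma(H)\subseteq C$ and $\Theta(H)=(w,(u_j))$.
\end{proof}

\section{The cross ratio of two canonical systems}
For $p,q\in\overline\D^2$ with $p_+p_-\ne1$ and $q_+q_-\ne1$, define
\begin{equation}\label{cr}
\begin{split}
[p,q]&=\frac{(1-p_+q_-)(1-q_+p_-)}{(1-p_+p_-)(1-q_+q_-)}\\
&=1+\frac{(p_+-q_+)(p_--q_-)}{(1-p_+p_-)(1-q_+q_-)} .
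\end{split}
\end{equation}
This does not change when both $p$ and $q$ undergo the rotation
\begin{equation}\label{rot}
(p_+,p_-)\mapsto(\lambda p_+,\bar\lambda p_-),\qquad|\lambda|=1 .
\end{equation}
Throughout this section, $C$ is any closed set, $H,\wt H\in\RR_1(C)$, and
\[
\Psi(z)=[s(z),\wt s(z)] .
\]
By Lemma \ref{L2}(a), $\Psi$ is holomorphic on $\C^+$ and near the gaps. It is real on the gaps, where it is a cross ratio of four points of the unit circle. Almost everywhere on $C$,
\begin{equation}\label{onC}
\Psi=1+\frac{|s_+-\wt s_+|^2}{(1-|s_+|^2)(1-|\wt s_+|^2)}\ge1 .
\end{equation}

\begin{Theorem}\label{T3}
Suppose that $\Psi(x_j)\ge1$ for all $j$. Then $\Re\Psi(i)\ge1$. If moreover $\Psi(i)=1$, then $s_+\equiv\wt s_+$ or $s_-\equiv\wt s_-$.
\end{Theorem}

We need two lemmas. The first controls the argument of $\Psi$.

\begin{Lemma}\label{Larg}
If $\Psi$ is not constant, then it takes no value in $(-\infty,0]$ on $\C^+$. On each gap, the boundary value of its principal argument is a nonincreasing step function with values in $\{\pi,0,-\pi\}$.
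\end{Lemma}
\begin{proof}
After a rotation \eqref{rot}, none of the four $m$ functions is identically $\infty$. Put
\begin{gather*}
h_1=m_++\wt m_-,\qquad h_2=\wt m_++m_-,\\
h_3=m_++m_-,\qquad h_4=\wt m_++\wt m_- .
\end{gather*}
Since $1-s_+s_-=2ih_3/((m_++i)(m_-+i))$, and similarly for the other factors, $\Psi=h_1h_2/(h_3h_4)$. No $h_k$ vanishes identically, and $\Im h_k\ge0$, so no $h_k$ has a zero in $\C^+$. At least one of the four $m$ functions is not constant. It has positive imaginary part, and it occurs in one of $h_1,h_2$ and in one of $h_3,h_4$. Because $h_1+h_2=h_3+h_4$,
\[
\Psi=\frac{1/h_3+1/h_4}{1/h_1+1/h_2}
\]
is a quotient of two numbers in the open lower half plane. This proves the first claim.

On a gap, $\Psi$ is real analytic and real valued, so its argument is a constant multiple of $\pi$ between zeros. If we pass a zero of order $k$ from left to right, on a small semicircle in $\C^+$, the argument drops by $k\pi$.
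\end{proof}

The second lemma uses auxiliary functions that we will need again later. The kernel $k_x$ is an automorphism of $\C^+$ that fixes $i$, and
\begin{equation}\label{kcot}
k_x(t)=\cot(\beta-\theta)\quad\text{for }x=-\cot\beta,\ t=-\cot\theta .
\end{equation}
For $z\in\C^+$ we have $k_x(z)^2\notin[0,\infty)$, so the principal square root
\[
P_j(z)=\sqrt{\cos^2\ell_j-k_{x_j}(z)^2\sin^2\ell_j}
\]
is holomorphic on $\C^+$, with $\Re P_j>0$ and $P_j(i)=1$. It is bounded away from $x_j$, in the sense that it is bounded outside each neighborhood of that point, and $P_j=-ik_{x_j}\sin\ell_j+O(1)$ near $x_j$. Its boundary values satisfy
\begin{equation}\label{Psq}
P_j(t)^2=1-\frac{\sin^2\ell_j}{\sin^2(\theta-\gamma_j)} .
\end{equation}
On $I_j$, the function $k_{x_j}(t)$ has the sign of $x_j-t$, and therefore
\begin{equation}\label{Psign}
\begin{aligned}
&0\le P_j(t)\le1&&(t\notin I_j),\\
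&P_j(t)=-i\operatorname{sgn}(x_j-t)\,|P_j(t)|&&(t\in I_j,\ t\ne x_j).
\end{aligned}
\end{equation}
The bound $P_j\le1$ off $I_j$ is the reason for choosing midpoints.

Let $Q_n=P_1\cdots P_n$ and $Q=\prod_jP_j$. Since $1-P_j^2=(1+k_{x_j}^2)\sin^2\ell_j$ and $\sum\ell_j\le\pi/2$, the product converges locally uniformly on $\C^+\cup\bigcup_j(I_j\setminus\{x_j\})$, and it has no zeros there. Up to normalization, $iQ$ is the familiar product for $m_++m_-$ from \cite{Craig} and \cite[Section 2]{FR}, with all poles placed at the midpoints.

\begin{Lemma}\label{LB}
Let $B$ be bounded and holomorphic on $\C^+$, and holomorphic near each $x_j$. Suppose that $B\ge0$ almost everywhere on $C$ and that, for all $j$,
\[
B(x_j)\ge0,\qquad (x_j-t)\Im B(t)\ge0\quad\text{for almost every }t\in I_j .
\]
Then $\Re B(i)\ge0$, with equality only if $B\equiv0$.
\end{Lemma}
\begin{proof}
Fix a finite $n\le N$, and for $j\le n$ put
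\[
b_j=B(x_j)\sin\ell_j\prod_{k\le n,\,k\ne j}P_k(x_j)\ge0 .
\]
Then $Q_nB+i\sum_{j\le n}b_jk_{x_j}$ is bounded on $\C^+$. The $k_{x_j}$ are real on $\R$, so the Poisson formula at $i$ gives
\[
\Re B(i)-\sum_{j\le n}b_j=\int_\R\Re(Q_nB)\,d\omega .
\]
By \eqref{Psign}, the integrand is nonnegative on $C$, equals $|Q_n|\,|\Im B|$ on $I_1,\ldots,I_n$, and is at least $-\|B\|_\infty$ on the other gaps. Hence
\[
\Re B(i)\ge\sum_{j\le n}\int_{I_j}|Q_n|\,|\Im B|\,d\omega-\|B\|_\infty\sum_{j>n}\omega(I_j) .
\]
Take $n=N$ if $N$ is finite. Otherwise, let $n\to\infty$ and use Fatou's lemma. In both cases,
\[
\Re B(i)\ge\int_{\R\setminus C}|Q|\,|\Im B|\,d\omega\ge0 .
\]
If $\Re B(i)=0$, then $\Im B=0$ almost everywhere on the gaps as well as on $C$. So $B$ is a real constant, and this constant is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Either there is a gap or $C=\R$. So if $\Psi$ is constant, then $\Psi\ge1$, by the hypothesis or by \eqref{onC}, and the second claim follows from \eqref{cr}.

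Suppose that $\Psi$ is not constant. For $0<\alpha<1$ and $\epsilon>0$, use the principal power to define
\begin{equation}\label{defB}
B=\frac{\Psi^\alpha-1}{1+\epsilon\Psi^\alpha} .
\end{equation}
This function is bounded because $|\arg\Psi^\alpha|<\alpha\pi$. It is holomorphic near the $x_j$, and it is nonnegative at these points and almost everywhere on $C$. Moreover, $\Im B$ has the sign of $\arg\Psi$. Since $\arg\Psi=0$ near $x_j$, Lemma \ref{Larg} shows that $\arg\Psi\ge0$ on the part of $I_j$ to the left of $x_j$, and $\arg\Psi\le0$ on the part to the right. As $B$ is not constant, Lemma \ref{LB} gives $\Re B(i)>0$. In particular, $\Psi(i)\ne1$. Letting $\epsilon\to0$ and $\alpha\to1$, we obtain $\Re\Psi(i)\ge1$.
\end{proof}

\section{Positive measure case: the group action}
\begin{Theorem}\label{T4}
Let $C\subseteq\R$ be closed, with $|C|>0$. Then $\Lambda:\RR_0(C)\to X_N$ is a homeomorphism. The map
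\[
\RR_1(C)\to\C^+\times(\R^\infty)^N,\qquad H\mapsto\bigl(m_+(i),m_+(x_1),m_+(x_2),\ldots\bigr)
\]
is a homeomorphism that turns the action of $\PSL(2,\R)$ into the diagonal action by linear fractional transformations.
\end{Theorem}

For $N\ge1$, this suggests the following representatives of the orbits:
\[
\mathcal T(C)=\{H\in\RR_1(C):m_+(i)=i,\ m_+(x_1)=\infty\} .
\]

\begin{Corollary}\label{C4}
Let $|C|>0$ and $1\le N\le\infty$. Then $(A,H)\mapsto A\cdot H$ is a homeomorphism from $\PSL(2,\R)\times\mathcal T(C)$ onto $\RR_1(C)$. In particular, the action is free, and
\[
\RR_1(C)/\PSL(2,\R)\cong\mathcal T(C)\cong\T^{N-1} .
\]
\end{Corollary}

\begin{proof}[Proof of Theorem \ref{T4} and Corollary \ref{C4}]
Let $H,\wt H\in\RR_1(C)$ with $\Lambda(H)=\Lambda(\wt H)$. By \eqref{cr}, $\Psi=1$ at $i$ and at all $x_j$. Theorem \ref{T3} shows that $s_+\equiv\wt s_+$ or $s_-\equiv\wt s_-$. By \eqref{refl}, the other two Schur functions then agree almost everywhere on $C$, and hence identically. So $H=\wt H$. This argument also covers the sets of Dirac type, and Proposition \ref{P2} shows that $\Lambda$ is a homeomorphism. The second map is obtained from $\Lambda$ by undoing the Cayley transform, and it is equivariant by the definition of the action.

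The corollary follows because $A\mapsto(A\cdot i,A\cdot\infty)$ is a homeomorphism from $\PSL(2,\R)$ onto $\C^+\times\R^\infty$.
\end{proof}

The assumption $|C|>0$ is necessary here. Consider the systems $H_c$, $c\ge0$, with $m_+(z)=cz$ and $m_-\equiv\infty$. They have $F(z)=cz$ and thus empty spectrum, so they lie in $\RR_1(C)$ for every closed null set $C$. All dilations fix $H_0$, so the action is not free. Furthermore, $H_0$ lies in the closure of the orbit of $H_1$ but not in this orbit, so the orbit space is not Hausdorff. We will now see that the spaces themselves nevertheless keep their shape.

\section{General case: arbitrary closed $C$}
\begin{Theorem}\label{T5}
Let $C\subseteq\R$ be any closed set, with $N\in\{0,1,\ldots,\infty\}$ gaps. Then $\Phi:\RR_0(C)\to X_N$ is a homeomorphism, and it maps $\RR_1(C)$ onto $\D\times\T^N$.
\end{Theorem}

\begin{Corollary}\label{C5}
(a) $\RR_0(C)$ is a closed disk if $N=0$ and a $3$-sphere if $N=1$.

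(b) If $2\le N<\infty$, then $\RR_0(C)$ is locally Euclidean exactly at the points outside $\ZZ$. If $N=\infty$, it is nowhere locally Euclidean.

(c) $\RR_0(C)\cong\RR_0(C')$ if and only if $C$ and $C'$ have the same number of gaps. The same holds for $\RR_1$.
\end{Corollary}

When $|C|=0$, condition \eqref{refl} is vacuous, so the theorem describes the space of \textit{all} canonical systems with spectrum in $C$. For instance, those with empty spectrum form a $3$-sphere.

The functions $u$ and $w$ were designed to have the following properties.

\begin{Lemma}\label{Lchord}
Let $p\ne q$ be as in \eqref{cr}.

(a) If $|p_\pm|=|q_\pm|=1$ and $u(p)=u(q)$, then $[p,q]>1$.

(b) If $w(p)=w(q)$, then $\Re[p,q]<1$.
\end{Lemma}
\begin{proof}
The rotation \eqref{rot} multiplies both $u$ and $w$ by $\lambda$.

(a) We may thus assume that $u(p)=u(q)=i$. By \eqref{ucircle}, we then have $p_+=p_-=e^{i\alpha}$ and $q_+=q_-=e^{i\beta}$, with distinct $\alpha,\beta\in(0,\pi)$. So
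\[
[p,q]-1=\frac{\sin^2((\alpha-\beta)/2)}{\sin\alpha\sin\beta}>0 .
\]

(b) We may assume that $w(p)=w(q)=r\in[0,1)$. Write $u=u(p)$ and $v=u(q)$. By \eqref{uw}, $u\ne v$. Put
\begin{gather*}
\xi=(1+r^2)\Re(u-v),\qquad\eta=(1-r^2)\Im(u-v),\\
\tau=2r\Im(v\bar u)=\frac{2r\Im u}{1+r^2}\,\xi-\frac{2r\Re u}{1-r^2}\,\eta .
\end{gather*}
From \eqref{uw}, we compute
\begin{gather*}
p_+-q_+=\frac{\xi+i\tau+i\eta}{(1-r\bar u)(1-r\bar v)},\qquad
p_--q_-=-\frac{\xi+i\tau-i\eta}{(1+ru)(1+rv)},\\
1-p_+p_-=\frac{(1-r^2)(1+|u|^2)}{(1-r\bar u)(1+ru)},
\end{gather*}
and $1-q_+q_-$ is given by the last formula with $v$ in place of $u$. Hence
\[
\Re[p,q]-1=\frac{\tau^2-\xi^2-\eta^2}{(1-r^2)^2(1+|u|^2)(1+|v|^2)} .
\]
By \eqref{lune},
\[
\Bigl(\frac{2r\Im u}{1+r^2}\Bigr)^2+\Bigl(\frac{2r\Re u}{1-r^2}\Bigr)^2
\le\Bigl(\frac{2r}{1+r^2}\Bigr)^2|u|^2+\frac{1-|u|^2}{4}<1 .
\]
Since $(\xi,\eta)\ne(0,0)$, the Cauchy-Schwarz inequality gives $\tau^2<\xi^2+\eta^2$.
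\end{proof}

Theorem \ref{T3} can only show that two systems agree on one half line. For null sets, the other half line requires a separate uniqueness result.

\begin{Lemma}\label{Lnull}
Suppose that $|C|=0$. Let
\[
D(z)=a+\int k_x(z)\,d\mu(x),
\]
where $a\in\R$ and $\mu$ is a finite real signed measure on $C\cup\{\infty\}$. If $D(i)=0$ and $D(x_j)=0$ for all $j$, then $D\equiv0$.
\end{Lemma}
\begin{proof}
We claim that
\begin{equation}\label{est}
\sum_j\int_{I_j}|Q(t)|\,|k_x(t)-k_x(x_j)|\,d\omega(t)\le18
\end{equation}
for every $x\in C\cup\{\infty\}$. By \eqref{kcot} and \eqref{Psq}, the left-hand side does not change if we translate all angles modulo $\pi$. So we may assume that $x=\infty$, and then $k_x(t)=t$. Since $x$ lies in no gap, the translated gaps are still disjoint subintervals of $0<\theta<\pi$.

Put $\kappa_j=\sin^2\ell_j/\sin^2\gamma_j\in(0,1]$, and consider $f(z)=(z-x_j)P_j(z)$. Its argument is a bounded harmonic function, with boundary values $\pi$, $\pi/2$, and $0$ to the left of, on, and to the right of $I_j$, respectively. So $f$ is a Herglotz function. In the representation of type \eqref{herg}, its measure has total mass $\Im f(i)=1$, absolutely continuous part $\Im f\,d\omega$, and the mass $\lim_{y\to\infty}P_j(iy)=\sqrt{1-\kappa_j}$ at $\infty$. Therefore
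\begin{equation}\label{onegap}
\int_{I_j}|P_j(t)|\,|t-x_j|\,d\omega(t)\le1-\sqrt{1-\kappa_j}\le\kappa_j .
\end{equation}

Take finitely many gaps and number them so that $\sin\gamma_1\ge\dots\ge\sin\gamma_n$. On $I_j$, we have
\[
\sin\theta\le\sin\theta+\sin(2\gamma_j-\theta)\le2\sin\gamma_j .
\]
For $k<j\le n$, it follows that $|\sin(\theta-\gamma_k)|\le\sin\theta+\sin\gamma_k\le3\sin\gamma_k$ there, so
\[
P_k\le\sqrt{1-\kappa_k/9}\le1-\kappa_k/18\quad\text{on }I_j .
\]
All other factors $P_k$, $k\ne j$, lie in $[0,1]$ on $I_j$. By \eqref{onegap}, our $n$ gaps thus contribute at most
\[
\sum_{j=1}^n\kappa_j\prod_{k<j}\Bigl(1-\frac{\kappa_k}{18}\Bigr)=18-18\prod_{k=1}^n\Bigl(1-\frac{\kappa_k}{18}\Bigr)\le18
\]
to \eqref{est}. This proves the claim.

On $I_j$, we have $D(t)=\int(k_x(t)-k_x(x_j))\,d\mu(x)$. The gaps have full measure, so \eqref{est} gives
\[
\int_\R|QD|\,d\omega\le18\,\|\mu\| .
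\]
We now use the Hardy spaces of the disk, transplanted to $\C^+$. By \eqref{Psign}, the bounded harmonic function $\sum_{j\le n}\arg P_j$ has boundary values in $[-\pi/2,\pi/2]$, so $\Re Q\ge0$. Also, $D$ is a difference of two functions with nonnegative imaginary part. Hence $Q,D\in H^p$ for all $p<1$ \cite[Theorem 3.2]{Duren}, and $QD\in H^{1/3}$. As its boundary values are integrable, $QD\in H^1$ \cite[Theorem 2.11]{Duren}, so $QD$ is their Poisson integral. These boundary values are purely imaginary, because $D$ is real and $Q$ is imaginary on the gaps. Thus $QD$ is constant. It vanishes at $i$, so $D\equiv0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T5}]
By Proposition \ref{P2}, it suffices to show that $\Phi$ is injective on $\RR_1(C)$ for every closed $C$. Suppose that $\Phi(H)=\Phi(\wt H)$. Lemma \ref{Lchord}(a) gives $\Psi(x_j)\ge1$ for all $j$, so $\Re\Psi(i)\ge1$ by Theorem \ref{T3}. Lemma \ref{Lchord}(b) now forces $s(i)=\wt s(i)$. Thus $\Psi(i)=1$, and Theorem \ref{T3} shows that $s_+\equiv\wt s_+$ or $s_-\equiv\wt s_-$. If $|C|>0$, then $H=\wt H$ follows as in Section 4.

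Let $|C|=0$. Since $\Psi\equiv1$, Lemma \ref{Lchord}(a) gives $s(x_j)=\wt s(x_j)$ for all $j$. By \eqref{Ms}, the difference $D=F-\wt F$ vanishes at $i$ and at all $x_j$. So $F\equiv\wt F$, by Lemma \ref{Lnull}, that is, $s_+s_-\equiv\wt s_+\wt s_-$. None of the four Schur functions vanishes identically, since they are unimodular on the gaps. We may therefore cancel the common factor, and again $H=\wt H$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C5}]
For finite $N$, Theorem \ref{T5} lets us replace $C$ by a set of Dirac type with $N$ gaps. For these, (a) and (b) are contained in \cite[Theorem 3.4]{FR} and the remark after it. Every nonempty open subset of $X_\infty$ contains cubes of all dimensions, which settles the case $N=\infty$. For finite $N$, the set $\D\times\T^N$ is a manifold of dimension $N+2$ that is open and dense in $X_N$. So both $\RR_0(C)$ and $\RR_1(C)$ determine $N$.
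\end{proof}

\section{Jacobi matrices: isospectral tori}
Let $K\subseteq\R$ be compact, with $|K|>0$. We write $\JJ(K)$ for the set of bounded Jacobi matrices
\[
(Jf)_n=a_nf_{n+1}+a_{n-1}f_{n-1}+b_nf_n
\]
on $\ell^2(\Z)$ that are reflectionless on $K$ and satisfy $\sigma(J)\subseteq K$. As in \cite{PR}, we use the metric $\sum2^{-|n|}(|a_n-a_n'|+|b_n-b_n'|)$. That paper admits $a_n=0$, which makes the matrices with $\|J\|\le R$ a compact space, but the elements of $\JJ(K)$ have all $a_n>0$ \cite[Section 3]{RemUniq}.

Let $J_+$ and $J_-$ be the restrictions of $J$ to $n\ge1$ and $n\le0$, let $e_n$ be the standard unit vectors, and put
\begin{equation}\label{mJ}
\begin{split}
m_+(z)&=\langle e_1,(J_+-z)^{-1}e_1\rangle=-\frac1z+O(z^{-2}),\\
m_-(z)&=\frac{-1}{a_0^2\langle e_0,(J_--z)^{-1}e_0\rangle}=\frac z{a_0^2}+O(1) .
\end{split}
\end{equation}
These functions determine $J$, and they depend continuously on $J$ as long as $a_0>0$ and $\|J\|$ stays bounded. The canonical system with these $m$ functions has the same spectrum as $J$ and is reflectionless on the same sets; see \cite[Chapters 2, 8]{Teschl} and \cite[Section 5]{FR}. So we can view $\JJ(K)$ as a subset of $\RR_1(K)$.

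Define
\[
\delta(K,K')=d_{\mathrm H}(K,K')+|K\triangle K'| ,
\]
where $d_{\mathrm H}$ is Hausdorff distance. We use three facts from \cite[Proposition 1.4, Theorem 1.5, Proposition 3.1]{PR}:
\begin{enumerate}
\item[(i)] $\JJ(K)$ is compact.
\item[(ii)] If $K$ consists of $n+1$ disjoint nondegenerate intervals, then $\JJ(K)\cong\T^n$.
\item[(iii)] If $J_n\in\JJ(K_n)$, $\delta(K_n,K)\to0$, and $J_n\to J$, then $J\in\JJ(K)$.
\end{enumerate}

The normalization \eqref{mJ} at $\infty$ now takes the place of the value at $i$, and ordinary midpoints become the right choice. From here on, let $I_j=(y_j-r_j,y_j+r_j)$ be the \textit{bounded} gaps of $K$, and let $L\in\{0,1,\ldots,\infty\}$ be their number.

\begin{Theorem}\label{T6}
For every compact $K\subseteq\R$ with $|K|>0$, the map
\[
\JJ(K)\to(\R^\infty)^L,\qquad J\mapsto\bigl(m_+(y_1),m_+(y_2),\ldots\bigr)
\]
is a homeomorphism. In particular, $\JJ(K)\cong\T^L$.
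\end{Theorem}

\begin{Corollary}\label{C6}
If $K_n,K$ are compact, $|K|>0$, and $\delta(K_n,K)\to0$, then $\JJ(K_n)\to\JJ(K)$ in Hausdorff distance.
\end{Corollary}

Poltoratski and Remling prove this under an assumption that excludes singular continuous measures on $K$ \cite[Theorem 1.6(b)]{PR}. They also prove the converse, and they settle the case $|K|=0$. Corollary \ref{C6} thus completes the proof of their conjecture that $\delta$ describes the convergence of these spaces.

\begin{proof}[Proof of Theorem \ref{T6}]
The map is continuous by Lemma \ref{L2}(b), so by (i) it suffices to show that it is bijective.

Suppose that $J$ and $\wt J$ have the same image. Then $\Psi(y_j)=1$ for all $j$, and by \eqref{mJ},
\[
\Psi-1=\frac{(m_+-\wt m_+)(m_--\wt m_-)}{(m_++m_-)(\wt m_++\wt m_-)}=O(z^{-3})\qquad(z\to\infty) .
\]
Assume that $\Psi$ is not constant, and define $B$ by \eqref{defB}, with $\alpha=1/2$ and $\epsilon=1$. As before, $B$ is bounded, $B\ge0$ almost everywhere on $K$, and $(y_j-t)\Im B(t)\ge0$ on $I_j$. Moreover, $B$ is holomorphic near $y_j$, $B(y_j)=0$, and $B=O(z^{-3})$. Let $c=\min K$ and $d=\max K$. Since $\arg\Psi=0$ near $\pm\infty$, Lemma \ref{Larg} also gives $\Im B\le0$ on $(-\infty,c)$ and $\Im B\ge0$ on $(d,\infty)$.

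For finite $n\le L$, put
\[
G_n(z)=\sqrt{z-c}\,\sqrt{z-d}\;\prod_{j\le n}\sqrt{1-\frac{r_j^2}{(z-y_j)^2}},
\]
with principal roots. The $j$th factor of the product satisfies \eqref{Psign}, with $y_j$ in place of $x_j$. The prefactor $\sqrt{z-c}\sqrt{z-d}$ is negative on $(-\infty,c)$, positive on $(d,\infty)$, and lies in $i[0,d-c]$ on $[c,d]$. The function $G_nB$ is bounded on $\C^+$ and $O(z^{-2})$, so $\int_\R G_nB\,dt=0$ by Cauchy's theorem. Now $\Im(G_nB)\ge0$ on $K$, and $\Im(G_nB)=|G_n|\,|\Im B|$ on $U_n=(\R\setminus[c,d])\cup I_1\cup\dots\cup I_n$. Hence
\[
\int_{U_n}|G_n|\,|\Im B|\,dt\le(d-c)\|B\|_\infty\sum_{j>n}|I_j| .
\]
As $n\to L$, the functions $|G_n|$ have a positive limit almost everywhere on $\R\setminus K$. By Fatou's lemma, $\Im B=0$ almost everywhere. So $B$ and $\Psi$ are constant, contrary to our assumption. Thus $\Psi\equiv1$, and since $|K|>0$, we conclude as in Section 4 that $J=\wt J$.

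For the sets in (ii), surjectivity now follows from invariance of domain and compactness. In general, remove from $[c,d]$ the intervals $|t-y_j|<nr_j/(n+1)$, $j\le\min(n,L)$, and call the result $K_n$. This is a set as in (ii), and $\delta(K_n,K)\to0$. Given values at the $y_j$, choose $J_n\in\JJ(K_n)$ that realizes them for $j\le\min(n,L)$. A limit point of the $J_n$ lies in $\JJ(K)$, by (iii), and it realizes all the values, by Lemma \ref{L2}(b).
\end{proof}

\begin{proof}[Proof of Corollary \ref{C6}]
For large $n$, we have $|K_n|>0$, and the $K_n$ are uniformly bounded. By (iii) and compactness, every neighborhood of $\JJ(K)$ eventually contains $\JJ(K_n)$. Since $\JJ(K)$ is compact, it remains to show that each $J\in\JJ(K)$ is a limit of matrices $J_n\in\JJ(K_n)$.

We define $J_n$ by Theorem \ref{T6}. If a bounded gap of $K_n$ contains some of the points $y_j$, take the smallest such $j$ and prescribe the value $m_+(y_j;J)$ at the midpoint of that gap. In the other bounded gaps, prescribe arbitrary values.

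Fix $j$. For large $n$, the point $y_j$ lies in a bounded gap of $K_n$, and the endpoints of this gap converge to those of $I_j$. So its midpoint tends to $y_j$, and it eventually contains none of $y_1,\ldots,y_{j-1}$. By (iii) and Lemma \ref{L2}(b), every limit point $J'$ of the $J_n$ lies in $\JJ(K)$ and satisfies $m_+(y_j;J')=m_+(y_j;J)$ for all $j$. Theorem \ref{T6} gives $J'=J$, and thus $J_n\to J$.
\end{proof}

\end{document}
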